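\documentclass[preprint,aps,10pt]{revtex4}
\usepackage{amsmath}
\newcommand{\bsll}{\mbox{$B\to X_s\ell^+\ell^-$}}
\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\Cl}{\mathrm{Cl}_2}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\lp}{\lambda_{t'}}

\begin{document}
\title{Two-Loop Fourth Generation Effects in $B\to X_s\ell^+\ell^-$ Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the two-loop Yukawa correction of order $G_F^2m_{t'}^4$ to the
$b\to s\ell^+\ell^-$ amplitude in the Standard Model with a sequential fourth
generation. This correction was known only for a doublet whose lower member is
massless. We obtain it for arbitrary masses of $t'$, $b'$ and the new leptons,
to first order in the complex CKM factor $V_{t's}^*V_{t'b}$. The leading $t'$
term of the $Z$ penguin is multiplied by $1+\kappa\,G_Fm_{t'}^2/(8\sqrt2\pi^2)$.
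For a degenerate family and a light Higgs boson,
$\kappa=-26-\pi^2/3+(64/\sqrt3)\,\Cl(\pi/3)\simeq8.21$. The known top quark
coefficient $9-\pi^2/3$ is recovered as a limit. With $m_H=125$~GeV the
correction is $+16\%$ at $m_{t'}=500$~GeV and $+26\%$ at $625$~GeV, about ten
times the QCD correction to the same term. At $1.25$~TeV it is larger than the
one-loop term. We give its effect on the differential decay width, the
forward-backward asymmetry and the integrated branching ratio of \bsll.
\end{abstract}
\maketitle

\section{Introduction}

A quark that takes its mass from the Higgs field does not decouple from rare
$B$ decays. The $Z$ penguin induced by a fourth generation quark $t'$ grows as
$m_{t'}^2$, so even a small mixing can change \bsll\ substantially
\cite{IL,HWS}. The growth comes from the Yukawa coupling of $t'$. The same
coupling controls the higher orders, and in the mass range of interest it is
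much larger than the strong coupling.

Solmaz \cite{Solmaz} studied the decay width, the forward-backward asymmetry
and the branching ratio by adding the one-loop $t'$ contribution to the NNLO
QCD prediction of the Standard Model (SM). Large CP phases were treated in
Ref.~\cite{ArhribHou}. Comprehensive flavour analyses were given in
Refs.~\cite{Soni,Buras4G}, and the $B_s\to\mu^+\mu^-$ constraint was examined
in Ref.~\cite{HKX}. All of these works take the $t'$ penguin at one loop in
the Yukawa coupling. Two-loop effects of a fourth family have been considered
for the oblique parameters \cite{Chanowitz}.

Experimentally, the branching ratio for $1<q^2<6~\mathrm{GeV}^2$ averages to
$(1.58\pm0.37)\times10^{-6}$, in agreement with the SM \cite{Huber24}. The
minimal perturbative four-generation model is excluded by Higgs data
\cite{Eberhardt}, and the limit on a heavy quark decaying to $Wb$ is above
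$1.3$~TeV \cite{ATLAS}. A surviving chiral family would thus need additional
dynamics and very large Yukawa couplings. The size of the next order decides
whether the one-loop flavour bounds can be applied to it.

For the top quark this order is known. Barbieri {\it et al.} \cite{Barbieri}
showed that it can be calculated with the gauge couplings switched off.
Fleischer, Tarasov and Jegerlehner \cite{FTJ} gave it in closed form for any
Higgs mass, and Buchalla and Buras \cite{BB} applied it to rare decays. These
results assume a massless isospin partner, whereas precision data require $b'$
to be nearly degenerate with $t'$. A heavy $b'$ changes the diagrams and mixes
with the external quarks, so that the CKM factor must be renormalized. The new
leptons contribute as well. Here we use the gaugeless limit of
Ref.~\cite{Barbieri} to calculate these effects. To our knowledge this has not
been done before.

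Section II states the result, derives it, and applies it to the three
observables. Section III discusses its size and its limitations.

\section{\bsll\ decay and fourth generation}

Let $\lambda_j=V_{js}^*V_{jb}$. Beyond leading order $\lp$ needs a definition.
We define it by the failure of three-generation unitarity,
\begin{equation}
\lp\equiv-(\lambda_u+\lambda_c+\lambda_t),
\label{deflam}
\end{equation}
where the right side contains the low-energy $W$ couplings of the known quarks.
With $\lambda_0=-(\lambda_u+\lambda_c)$ and $r=\lp/\lambda_0$, the effective
Hamiltonian is
\begin{equation}
{\cal H}_{\rm eff}=-\frac{4G_F}{\sqrt2}\,\lambda_0\sum_{i=1}^{10}C_i(\mu)O_i(\mu),
\end{equation}
with the SM operators \cite{BMU,AAGW}. We assume that the new neutrino is a
Dirac particle and that the new leptons do not mix with the known ones. Let
$m=m_{t'}$ be the on-shell mass with respect to the Yukawa interactions, and put
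\begin{equation}
a=\frac{G_Fm^2}{8\sqrt2\,\pi^2},\qquad z=\frac{m_{b'}^2}{m^2},\qquad
h=\frac{m_H^2}{m^2}.
\end{equation}
The flavour-changing $Z$ coupling is written as
${\cal L}=(e/s_Wc_W)\,\delta_L\,Z_\mu\,\bar s\gamma^\mu P_Lb$.

Our main result is the following. For $m\gg M_W,m_t$, and to first order in $\lp$,
\begin{equation}
\boxed{\;\delta_L=\lp\,a\,\left[1+\kappa a+O(a^2)\right],\qquad
\kappa=\tau(h)+\Delta\tau(z)+2\sum_{\rm doublets}N f(z_1,z_2).\;}
\label{main}
\end{equation}
The sum runs over the heavy doublets, which have $N$ colours and squared masses
$z_1m^2$ and $z_2m^2$. The quark doublet has $N=3$ and $(z_1,z_2)=(1,z)$.
The two new functions are
\begin{align}
\Delta\tau(z)={}&2z^2(1-z)\left[\frac{\pi^2}{6}-\Li\!\left(1-\frac1z\right)\right]
+(z-1)(2z+1)\ln z\nonumber\\
&-(1-z)^3\ln\left|1-\frac1z\right|+3z(z-2),
\label{dtau}\\
f(z_1,z_2)={}&\int_0^1d\alpha\,\frac{\ln\xi}{\xi-1}
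\left\{2\alpha(1-\alpha)
-\frac{(z_1-z_2)\left[z_1\alpha^2-z_2(1-\alpha)^2\right]}{2M_\alpha}\right\},
\label{f}
\end{align}
where $M_\alpha=\alpha z_1+(1-\alpha)z_2$ and $\xi=\alpha(1-\alpha)/M_\alpha$.
The function $\tau$ is the top quark result of Refs.~\cite{Barbieri,FTJ}; see
also Eq.~(7) of Ref.~\cite{BB}. For $h<4$ it reads
\begin{align}
\tau(h)={}&9-\frac{13}{4}h-2h^2-\frac h4(19+6h)\ln h-\frac{h^2}{4}(7-6h)\ln^2h
-\left(\frac14+\frac72h^2-3h^3\right)\frac{\pi^2}{6}\nonumber\\
&+(h-4)\sqrt{h(4-h)}\,\arccos\frac{\sqrt h}{2}
+(h-1)^2\left(4h-\frac74\right)\Li(1-h)\nonumber\\
&+2\left(h^3-\frac{33}{4}h^2+18h-7\right)\sqrt{\frac{h}{4-h}}\;
\Cl\!\left(2\arcsin\frac{\sqrt h}{2}\right),
\label{tau}
\end{align}
with $\Cl(\theta)=\sum_{n\ge1}\sin(n\theta)/n^2$ and $\tau(0)=9-\pi^2/3$.
For a fully degenerate family,
\begin{equation}
\kappa=\tau(h)-35+\frac{64}{\sqrt3}\,\Cl\!\left(\frac\pi3\right)\simeq\tau(h)+2.50 .
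\label{deg}
\end{equation}

For a very heavy quark only $Z$ exchange gives terms enhanced by $m^2/M_W^2$
\cite{BB}. Adding Eq.~(\ref{main}) to the full one-loop terms, the Wilson
coefficients at the weak scale are shifted by
\begin{align}
\Delta C_{10}&=-\frac{r}{s_W^2}\left[Y_0(x')-Y_0(x_t)\right]-\eta,\qquad
\eta=r\,\frac{x'}{8s_W^2}\,\kappa a,\nonumber\\
\Delta C_9&=-c_V\,\Delta C_{10}+4r\left[(Y_0-Z_0)(x')-(Y_0-Z_0)(x_t)\right],
\label{wilson}\\
\Delta C_7&=-\frac r2\left[D_0'(x')-D_0'(x_t)\right],\qquad
\Delta C_8=-\frac r2\left[E_0'(x')-E_0'(x_t)\right].\nonumber
\end{align}
Here $x'=m^2/M_W^2$, $x_t=m_t^2/M_W^2$ and $c_V=1-4s_W^2$. The functions
$Y_0,Z_0,D_0',E_0'$ are the Inami--Lim functions in the convention of
Ref.~\cite{BBL}, so that $Y_0(x)\to x/8$ at large $x$. The quantity $\eta$ is
the new two-loop term. In Eq.~(\ref{wilson}) we drop terms proportional to
$\rho-1$, which data limit to the per mille level. Equation~(\ref{main}) itself
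holds for any mass splitting.

We first derive Eq.~(\ref{main}) for $h=0$, and then restore the Higgs mass.

\subsection{The $Z$ Penguin in the Gaugeless Limit}

We treat $W$ and $Z$ as external fields and use units with $m=1$. Let $Q$ be
the left-handed doublet that couples to $D_R=b'_R$, and let $q_i$ be the three
doublets orthogonal to it. Then $U_R=t'_R$ couples to a combination
\begin{equation}
\Psi=Q+\psi,\qquad \psi=\sum_iw_i^*q_i ,
\end{equation}
where the $w_i$ are small bare mixing parameters. At tree level
$V_{t'i}=w_i^*$. With the Higgs doublet $(G^+,\phi)$, and subscripts $u,d$ for
upper and lower components,
\begin{equation}
{\cal L}_Y=-y\left(\bar\Psi_u\phi^*-\bar\Psi_dG^-\right)U_R
-y\sqrt z\left(\bar Q_uG^++\bar Q_d\phi\right)D_R+{\rm h.c.}
\label{yuk}
\end{equation}
We write $g=2a$. Its bare counterpart is $g_0=y^2/16\pi^2$.

Electric charge and baryon number are unbroken, so their currents do not change
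flavour at zero momentum. We may therefore replace the $Z$ current by one half
of the current of
\begin{equation}
T=2T_3-Q_{\rm em}+2B .
\end{equation}
The charge $T$ is $+1$ for the upper components of left-handed doublets and for
the right-handed partners of the lower components. It is $-1$ for $\phi$.
It vanishes for $U_R$, $G^\pm$ and the left-handed down quarks. We couple $T$
to a constant field $A_\mu$ through $k\to k+TA$. The effective Lagrangian at
zero momentum then contains $2\delta_L\,\bar s\sla AP_Lb$.

A light down quark interacts only through the vertex $\bar\Psi_dG^-U_R$.
At two loops, either the $G^-$ line or the $U$ line carries a one-loop
self-energy, or the two lines scatter through a tree diagram. For $h=0$ the
scalars have no self-coupling at this order. A crossed fermion exchange would
need a quark of charge $5/3$. The only scattering diagram is thus
$G^-U\to D\to G^-U$, which is one-particle reducible and is treated in
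Sec.~\ref{sec:mix}. The remaining diagrams are the terms linear in $A$ of
\begin{equation}
g_0\,w_sw_b^*\int_kP_R\,S(k;A)\,P_L\;{\cal D}(k;A),
\label{master}
\end{equation}
where $S$ and ${\cal D}$ are the one-loop propagators of $U$ and $G^\pm$ in the
background. Here $\int_k=\int d^dk/(i\pi^2)$. We use dimensional regularization
with anticommuting $\gamma_5$. Tadpoles are removed by expanding about the true
vacuum.

Set $\omega=-k^2$. In four dimensions
$\int_kF=\int_0^\infty\omega\,d\omega\,F$. We also define
\begin{equation}
\av{F}=\int_0^\infty\frac{F(\omega)\,d\omega}{(1+\omega)^2},\qquad \av1=1 .
\end{equation}
The tree propagators are $S_U=(\sla l+\sla AP_L-1)^{-1}$ and
$S_D=(\sla l+\sla AP_R-\sqrt z)^{-1}$. To first order in $A$, with $l'=l+A$,
\begin{align}
P_RS_UP_L&=\left[\frac{\sla l}{l^2-1}-\frac{\sla A}{(l^2-1)^2}\right]P_L,&
P_LS_UP_R&=\left[\frac{\sla l'}{l'^2-1}+\frac{\sla A}{(l'^2-1)^2}\right]P_R,
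\nonumber\\
P_LS_DP_R&=\left[\frac{\sla l}{l^2-z}-\frac{z\sla A}{(l^2-z)^2}\right]P_R,&
P_RS_DP_L&=\left[\frac{\sla l'}{l'^2-z}+\frac{z\sla A}{(l'^2-z)^2}\right]P_L,
\label{proj}
\end{align}
and
\begin{equation}
P_RS_DP_R+P_LS_DP_L=\sqrt z\left[\frac{1}{l^2-z}
-\frac{\sla l\sla AP_R+\sla A\sla lP_L}{(l^2-z)^2}\right].
\label{flip}
\end{equation}
The first of Eqs.~(\ref{proj}) and ${\cal D}=1/k^2$ turn Eq.~(\ref{master})
into $g\,w_sw_b^*\av1\sla AP_L$. This is the usual one-loop result
$\delta_L=a\lp$.

\subsection{The Heavy Quark Propagator}

The required one-loop integrals are
\begin{align}
\int_l\frac{\{1,\;l^\mu\}}{(l^2-z)(k-l)^2}&=\{B_z,\;k^\mu V_z\},&
\int_l\frac{\{1,\;l^\mu\}}{(l^2-z)^2(k-l)^2}&=\{J_z,\;-k^\mu b_z'\}.
\end{align}
A prime on a function means $d/d\omega$. Feynman parameters give
$B_z=B_z(0)-b_z$, $V_z=V_z(0)-v_z$ and $J_z=-\ell_z/\omega$, where
\begin{equation}
\ell_z=\ln\left(1+\frac\omega z\right),\qquad
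\{b_z,\;v_z\}=\int_0^1d\beta\,\{1,\;\beta\}\ln\left(1+\frac{\beta\omega}{z}\right).
\end{equation}
The constants are $B_z(0)=\Delta+1-\ln z$ and
$V_z(0)=\frac12(\Delta-\ln z)+\frac34$, with $\Delta$ the ultraviolet pole.

For $h=0$ the fluctuation of $\phi$ is a massless complex scalar. Neutral and
charged exchange give the self-energy
\begin{equation}
\Sigma=-g\int_l\left[\frac{P_RS_UP_L}{(k-l+A)^2}+\frac{P_LS_UP_R}{(k-l-A)^2}
+\frac{(\sqrt zP_R-P_L)S_D(\sqrt zP_L-P_R)}{(k-l)^2}\right].
\label{sigma}
\end{equation}
At $A=0$ the inverse propagator is $\sla k(Z_LP_L+Z_RP_R)-M$. Here
$Z_{L,R}=1-\Sigma_{L,R}$ and $M=m_0(1+\Sigma_S)$, with $m_0$ the bare mass and
\begin{equation}
\Sigma_L=-g(V_1+zV_z),\qquad \Sigma_R=-g(V_1+V_z),\qquad \Sigma_S=gzB_z .
\end{equation}
To find the part linear in $A$, insert Eqs.~(\ref{proj}) and (\ref{flip}) in
Eq.~(\ref{sigma}), and integrate over $l'$ wherever it appears. The external
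momentum becomes $k+A$ in the terms that build $\Sigma_L$, and stays $k$ in
those that build $\Sigma_R$. The inverse propagator then acquires
\begin{align}
\Gamma_A={}&\left[Z_L\sla A+2g\,(k\cdot A)(v_1'+zv_z')\,\sla k
-g(J_1-z^2J_z)\sla A\right]P_L\nonumber\\
&+g(J_1-zJ_z)\sla AP_R-gz\,b_z'\left(\sla k\sla AP_R+\sla A\sla kP_L\right).
\end{align}
The propagator at $A=0$ is
$S_0=-[\sla k(Z_LP_L+Z_RP_R)+M]/(Z_LZ_R\,\omega+M^2)$. On averaging over the
directions of $k$, $\sla k\sla A\sla k\to\omega\sla A/2$ and
$2(k\cdot A)\sla k\to-\omega\sla A/2$. Hence the linear term of $P_RSP_L$ is
\begin{equation}
-P_RS_0\Gamma_AS_0P_L\;\to\;-\frac{M^2Z_L+gR}{(Z_LZ_R\,\omega+M^2)^2}\,\sla AP_L,
\label{lin}
\end{equation}
where
\begin{equation}
R=-\frac\omega2\,(v_1'+zv_z')+\frac{\ell_1-z^2\ell_z}{\omega}
-\frac{\ell_1-z\ell_z}{2}-z\,\omega b_z' .
\label{R}
\end{equation}

Let $\sigma=2\Sigma_S+\Sigma_L+\Sigma_R$, and for any function let
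$\hat F(\omega)=F(\omega)-\re F(-1)$. The on-shell condition is
$m_0^2=1-\re\sigma(-1)$, so that $M^2/(Z_LZ_R)=1+\hat\sigma$. The bare coupling
$g_0$ contains a factor $m_0^2$. Including it and expanding in $g$,
\begin{equation}
\frac{m_0^2\,(M^2Z_L+gR)}{(Z_LZ_R\,\omega+M^2)^2}
=\frac{1}{(1+\omega)^2}\left[1-\Sigma_L-2\Sigma_S
+\frac{2\omega}{1+\omega}\,\hat\sigma+gR\right],
\label{quarkpart}
\end{equation}
with $\hat\sigma=g\,[2\hat v_1+(1+z)\hat v_z-2z\hat b_z]$.

\subsection{The Goldstone Boson Propagator}

Write ${\cal D}=1/(k^2-\Pi)$. For one doublet let $d_1=l^2-z_1$ and
$d_2=(l-k)^2-z_2$. The traces follow from Eqs.~(\ref{proj}) and (\ref{flip})
and from the analogue of Eq.~(\ref{flip}) for $U$. In the mass-flip terms the
part linear in $A$ is a total derivative in $l$ and drops out. This leaves
\begin{equation}
\Pi=Ng\int_l\left\{\frac{2(z_1+z_2)\,l\cdot(l-k)-4z_1z_2}{d_1d_2}
-2(z_1-z_2)\left[\frac{z_1A\cdot(l-k)}{d_1^2d_2}
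+\frac{z_2A\cdot l}{d_1d_2^2}\right]\right\}.
\end{equation}
Using $2\,l\cdot(l-k)=d_1+d_2+z_1+z_2-k^2$, the first term equals
$Ng\,[(z_1-z_2)^2-(z_1+z_2)k^2]\int_l(d_1d_2)^{-1}$ up to a constant.
Goldstone's theorem fixes the constant, and we obtain
\begin{equation}
\Pi=-Ng\left[k^2F(\omega)+2(z_1-z_2)(k\cdot A)\,E(\omega)\right].
\end{equation}
With $\chi(\omega)=\int_0^1d\alpha\,\ln(1+\xi\omega)$, the two functions are
\begin{align}
E(\omega)&=\int_0^1d\alpha\,
\frac{z_1\alpha^2-z_2(1-\alpha)^2}{M_\alpha(1+\xi\omega)},\\
F(\omega)-F(0)&=-(z_1+z_2)\chi-(z_1-z_2)^2\left[\frac\chi\omega-\chi'(0)\right]
=-2\int_0^1d\alpha\,M_\alpha\ln(1+\xi\omega).
\end{align}
For the last equality put $X=M_\alpha+\alpha(1-\alpha)\omega$. The integral
$\int_0^1d\alpha\,(\partial_\alpha X)\ln X$ does not depend on $\omega$.
This gives $\omega\int_0^1d\alpha\,(2\alpha-1)\ln X=(z_1-z_2)\chi$, and one
then uses $2M_\alpha=z_1+z_2+(2\alpha-1)(z_1-z_2)$.

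The Fermi constant is fixed by the Goldstone kinetic term at zero momentum
\cite{Barbieri}. If $v_0$ is the bare vacuum expectation value, then
$(\sqrt2G_F)^{-1}=v_0^2\,[1+g\sum NF(0)]$. Therefore
$g_0=g\,m_0^2\,[1+g\sum NF(0)]$, and
\begin{equation}
g_0{\cal D}=\frac{g\,m_0^2}{k^2}\left\{1-g\sum N\left[F(\omega)-F(0)
+2(z_1-z_2)\frac{k\cdot A}{k^2}\,E(\omega)\right]\right\}.
\end{equation}
In Eq.~(\ref{master}) the term with $F$ multiplies the tree-level insertion of
$A$ on the quark line. The term with $E$ multiplies $\sla kP_L/(k^2-1)$.
The relative correction from one doublet is $Ng$ times
\begin{equation}
-\av{F-F(0)}-\frac{z_1-z_2}{2}\int_0^\infty\frac{E\,d\omega}{1+\omega}.
\end{equation}
Both integrals follow from
\begin{equation}
\frac1\xi\av{\ln(1+\xi\omega)}
=\int_0^\infty\frac{d\omega}{(1+\omega)(1+\xi\omega)}=\frac{\ln\xi}{\xi-1},
\label{basic}
\end{equation}
and the result is the function $f(z_1,z_2)$ of Eq.~(\ref{f}).

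\subsection{Renormalization of the CKM Factor}
\label{sec:mix}

It remains to include the reducible diagram and to express $w_sw_b^*$ through
$\lp$. At zero momentum, $G^\pm$ exchange changes the mass terms to
\begin{equation}
-m_0\left[\bar\Psi_u+gzB_z(0)\,\bar Q_u\right]U_R
-m_{b',0}\left[\bar Q_d+gB_1(0)\,\bar\Psi_d\right]D_R+{\rm h.c.}
\end{equation}
When the heavy quarks are integrated out, $U_R$ and $D_R$ act as Lagrange
multipliers and both brackets vanish. On the light fields, therefore,
$\Psi_u=O(g)$ and
\begin{equation}
Q_u=-\left[1-gzB_z(0)\right]\psi_u,\qquad Q_d=-gB_1(0)\,\psi_d,\qquad
\Psi_d=\left[1-gB_1(0)\right]\psi_d .
\label{light}
\end{equation}
The one-loop vertex is $g\,\bar\Psi_d\sla A\Psi_d$. The reducible diagram thus
multiplies it by
\begin{equation}
1-2gB_1(0).
\label{red}
\end{equation}

Next consider the $W$ couplings. Since $\Psi_u$ and $Q_d$ vanish at tree level
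on the light fields, one-loop terms matter only if they are built from $Q_u$
and $\Psi_d$. There are two kinetic terms of this kind,
$gzV_z(0)\,\bar Q_ui\sla\partial Q_u$ and
$gV_1(0)\,\bar\Psi_di\sla\partial\Psi_d$. There is no one-loop vertex
$\bar Q_u\sla W^+\Psi_d$. Indeed, by Eq.~(\ref{yuk}) the incoming $\Psi_d$
turns into $UG^-$ and the outgoing $Q_u$ is made from $DG^+$, and a single $W$
cannot connect these two states.

Now insert Eq.~(\ref{light}) in these kinetic terms and in the tree-level term
$\bar Qi\sla DQ$. The canonical Lagrangian of the $q_i$ is supplemented by
\begin{align}
&\left[1-2gzB_z(0)+gzV_z(0)\right]\bar\psi_ui\sla\partial\psi_u
+gV_1(0)\,\bar\psi_di\sla\partial\psi_d\nonumber\\
&\qquad+gB_1(0)\,\frac{e}{\sqrt2s_W}
\left(\bar\psi_u\sla W^+\psi_d+{\rm h.c.}\right).
\end{align}
After the fields are normalized, the $3\times3$ mixing matrix satisfies
$(V^\dagger V)_{ij}=\delta_{ij}-Kw_iw_j^*$. Diagonalizing the light quark
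masses does not change this relation at order $w^2$. By Eq.~(\ref{deflam}),
\begin{equation}
\lp=K\,w_sw_b^*,\qquad K=1-\Sigma_L(0)-2\Sigma_S(0)-2gB_1(0).
\label{K}
\end{equation}

\subsection{The Two-Loop Coefficient}

We multiply Eq.~(\ref{quarkpart}) by the factor (\ref{red}) and divide by $K$.
All poles cancel in the integrand. The remaining integral converges and can be
done in four dimensions:
\begin{equation}
\frac\kappa2=\av{-v_1-zv_z+2zb_z+R+\frac{2\omega}{1+\omega}
\left[2\hat v_1+(1+z)\hat v_z-2z\hat b_z\right]}+\sum Nf .
\label{kint}
\end{equation}
Integration by parts gives
\begin{equation}
\omega b_z'=\ell_z-b_z,\qquad \omega v_z'=\ell_z-2v_z,\qquad
\av{\frac{2\omega}{1+\omega}\,\varphi}=\av{\varphi+\omega\varphi'} ,
\end{equation}
the last for each function $\varphi$ in the square bracket of
Eq.~(\ref{kint}). The average in Eq.~(\ref{kint}) then becomes $I_0+I(z)$, where
\begin{align}
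I_0&=\av{\ell_1-2v_1+\ell_1/\omega}-2v_1(-1),\nonumber\\
I(z)&=\av{(1-2z)\ell_z-(1+z)v_z+3zb_z-z^2\ell_z/\omega}
-\re\left[(1+z)v_z(-1)-2zb_z(-1)\right].
\label{II}
\end{align}
Define
\begin{equation}
\Phi=\int_0^1d\beta\,\frac{\ln(z/\beta)}{z-\beta}
=\frac{\pi^2}{6}-\Li\!\left(1-\frac1z\right),\qquad
L=\ln\left|1-\frac1z\right| .
\end{equation}
From Eq.~(\ref{basic}) and elementary integration,
\begin{align}
\av{\ell_z}&=\frac{\ln z}{z-1},&
\av{\ell_z/\omega}&=\Phi-\av{\ell_z},\nonumber\\
\av{b_z}&=z\Phi-\ln z-1,&
\av{v_z}&=z\av{b_z}-\tfrac12\ln z-\tfrac14,\\
\re b_z(-1)&=(1-z)L-1,&
\re v_z(-1)&=\tfrac12(1-z^2)L-\tfrac12z-\tfrac14 .\nonumber
\end{align}
Substitution in Eq.~(\ref{II}) gives $I_0=4-\pi^2/6$ and
\begin{equation}
I(z)=z^2(1-z)\Phi+\tfrac12(z-1)(2z+1)\ln z-\tfrac12(1-z)^3L
+\tfrac32z^2-3z+\tfrac12 .
\end{equation}
Thus $2I_0+2I(z)=9-\pi^2/3+\Delta\tau(z)$, which is Eq.~(\ref{main}) at $h=0$.

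A nonzero Higgs mass enters in four places:
\begin{enumerate}
\item neutral exchange in the $U$ self-energy and in its on-shell mass;
\item scalar loops in ${\cal D}$;
\item scalar loops in the relation between $v_0$ and $G_F$;
\item neutral scalar exchange between the $G^-$ and $U$ lines.
\end{enumerate}
None of these contributions contains a $b'$ or a lepton line.
Equations~(\ref{red}) and (\ref{K}) are unchanged, because neutral exchange
acts only on $\Psi_u$ and $Q_d$. The dependence on $h$ is therefore additive
and is the same as for $z\to0$ without heavy leptons. In that limit the
irreducible diagrams are those of the top quark calculation. The ratio of
Eq.~(\ref{red}) to $K$ becomes $1/[1+gV_1(0)]$, which is the wave function
factor of the external $b$ quark in that calculation. Hence $9-\pi^2/3$ is
replaced by $\tau(h)$. This completes the derivation of Eq.~(\ref{main}).

For equal masses $\Delta\tau(1)=-3$, and
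\begin{equation}
f(1,1)=2\int_0^1d\alpha\,\ln[\alpha(1-\alpha)]
-4\int_0^1\frac{\ln\alpha\,d\alpha}{1-\alpha+\alpha^2}
=\frac{8}{\sqrt3}\,\Cl\!\left(\frac\pi3\right)-4\simeq0.688 .
\end{equation}
The quarks and leptons together have $\sum N=4$, and Eq.~(\ref{deg}) follows.

The calculation passes three checks.
\begin{enumerate}
\item The poles of the $Z$ vertex cancel for every $z$ against those of $K$,
which was obtained separately from the $W$ couplings. The pole of $K$ is
$-\frac32g(1+z)\Delta$. It matches the known running
$16\pi^2\,d\ln|V_{cb}|/d\ln\mu=\frac32(y_t^2+y_b^2)$ \cite{Babu}.
\item We have $\Delta\tau(0)=0$ and
$f(1,0)=-\int_0^1d\xi\,(2\xi-\frac12)\ln\xi=0$. So for $h=z=0$ and no heavy
leptons we find $\kappa=9-\pi^2/3$. This is Eq.~(16) of Ref.~\cite{Barbieri},
which was not used in the derivation at $h=0$.
\item In the same limit our self-energies give $g_0=g\,[1+(9\Delta+11)a]$.
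This agrees with the relation between the $\overline{\rm MS}$ and on-shell
Yukawa couplings quoted in Eq.~(32) of Ref.~\cite{BB}.
\end{enumerate}

\subsection{Differential Decay Width}

With $\hat s=q^2/m_b^2$, the NNLO spectrum is \cite{AAGW}
\begin{equation}
\frac{d\Gamma}{d\hat s}={\cal N}(1-\hat s)^2\left[(1+2\hat s)
\left(|\widetilde C_9|^2+|\widetilde C_{10}|^2\right)
+4\left(1+\frac2{\hat s}\right)|\widetilde C_7|^2
+12\,\re\widetilde C_7\widetilde C_9^*\right],
\end{equation}
where ${\cal N}=(\alpha_{em}/4\pi)^2G_F^2m_b^5|\lambda_0|^2/48\pi^3$. Let the
effective coefficients $\widetilde C_i$ include the one-loop part of
Eq.~(\ref{wilson}), as in Ref.~\cite{Solmaz}. The operators $O_9$ and $O_{10}$
have no multiplicative QCD running. The two-loop term therefore adds
$c_V\tilde\eta$ to $\widetilde C_9$ and $-\tilde\eta$ to $\widetilde C_{10}$.
Here $\tilde\eta=(1+\alpha_s\omega_9/\pi)\,\eta$, and $\omega_9(\hat s)$ is the
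usual QCD correction to their matrix element. The spectrum changes by
\begin{align}
\delta\frac{d\Gamma}{d\hat s}={\cal N}(1-\hat s)^2\Big\{&(1+2\hat s)
\left[2\,\re\tilde\eta^*\big(c_V\widetilde C_9-\widetilde C_{10}\big)
+(1+c_V^2)|\tilde\eta|^2\right]\nonumber\\
&+12\,c_V\,\re\tilde\eta^*\widetilde C_7\Big\}.
\end{align}
This holds for any phase of $\lp$. Since $c_V\simeq0.075$, the effect is
dominated by $C_{10}$.

\subsection{Forward-Backward Asymmetry}

The unnormalized asymmetry of Ref.~\cite{ABGH} becomes
\begin{equation}
A_{\rm FB}(\hat s)\propto-(1-\hat s)^2\,\re\left\{
\left[p_9\,\hat s\,\big(\widetilde C_9+c_V\eta\big)+2p_7\widetilde C_7\right]
\big(\widetilde C_{10}-\eta\big)^*\right\}.
\label{afb}
\end{equation}
Here $p_9=1+2\alpha_sf_{910}/\pi$ and $p_7=1+2\alpha_sf_{710}/\pi$ are the QCD
factors of that reference, and the $\widetilde C_i$ are taken in its
convention. For real $r$ the last factor of Eq.~(\ref{afb}) is real. It then
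rescales the whole curve, while the zero moves only through the small term
$c_V\eta$. For complex $r$ the phase of this factor also affects the zero.

\subsection{Integrated Branching Ratio}

Equation~(12) of Ref.~\cite{HLMW} gives the muonic branching ratio for
$1<q^2<6~\mathrm{GeV}^2$, with NNLO QCD and logarithmic QED corrections.
It is a quadratic polynomial in the ratios $R_i=C_i/C_i^{\rm SM}$,
$i=7,\dots,10$, taken at $\mu_0=120$~GeV. By Eq.~(\ref{wilson}),
$R_i=1+k_ir$ with real $k_i$. Terms odd in ${\rm Im}\,r$ cancel in the CP
average, so that
\begin{equation}
{\cal B}(B\to X_s\mu^+\mu^-)=\left[15.91+b_1\,\re r+b_2\,|r|^2\right]\times10^{-7}.
\label{br}
\end{equation}
Table~\ref{tab:br} lists the coefficients with and without the two-loop term.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$m_{t'}$ (GeV)&order&$k_7$&$k_8$&$k_9$&$k_{10}$&$b_1$&$b_2$\\ \hline
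500&one loop&0.52&0.25&1.48&5.03&112&274\\
500&two loops&0.52&0.25&1.64&5.82&129&366\\ \hline
625&one loop&0.58&0.27&2.13&7.96&176&687\\
625&two loops&0.58&0.27&2.53&9.98&220&1078\\ \hline
\end{tabular}
\end{center}
\caption{Coefficients of Eq.~(\ref{br}) for a degenerate fourth family. The
inputs are given in Eq.~(\ref{inputs}).}
\label{tab:br}
\end{table}

\section{Discussion}

All numbers are obtained by substitution in the formulas above, with
\begin{gather}
G_F=1.16639\times10^{-5}~{\rm GeV}^{-2},\quad M_W=80.4~{\rm GeV},\quad
m_H=125~{\rm GeV},\nonumber\\
s_W^2=0.2312,\quad x_t=4.3,\quad \lambda_0=-0.040 .
\label{inputs}
\end{gather}
The lowest-order SM coefficients at $\mu_0$ are then $C_7=-0.190$,
$C_8=-0.096$, $C_9=1.61$ and $C_{10}=-4.23$. With respect to QCD, $m_{t'}$ is
the $\overline{\rm MS}$ mass at its own scale. The masses of $500$ and
$625$~GeV are excluded by direct searches, and serve for comparison with
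earlier work.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$m_{t'}$ (GeV)&$a$&$\tau(h)$&$\kappa$&$\kappa a$\\ \hline
500&0.0261&3.58&6.09&0.16\\
625&0.0408&3.90&6.40&0.26\\
1250&0.163&4.67&7.17&1.17\\ \hline
\end{tabular}
\end{center}
\caption{The relative two-loop correction $\kappa a$ for a degenerate family.}
\label{tab:kappa}
\end{table}

The consequences are as follows.
\begin{itemize}
\item The Yukawa correction in Table~\ref{tab:kappa} is far larger than the QCD
correction to the same term. The latter is
$(8-\pi^2)\alpha_s/3\pi\simeq-2\%$ \cite{BBQCD}, and we have left it out of
the tables.

\item If each doublet is degenerate, the correction is an enhancement for any
lepton mass. Equation~(\ref{f}) shows that $f(z_1,z_1)>0$, and therefore
$\kappa>\tau(h)+1.12$, where $\tau$ is positive \cite{BB}. The top quark
amplitude of Ref.~\cite{BB} contains $\tau+3$ instead of $\kappa$. The $3$
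comes from the $\rho$ parameter and is absent for degenerate doublets.

\item For $m_{t'}=500$~GeV and $\lp=-10^{-2}$, a point considered in
Ref.~\cite{Solmaz}, the branching ratio (\ref{br}) rises from
$6.1\times10^{-6}$ to $7.1\times10^{-6}$. For $\lp=-10^{-3}$ the excess over
the SM grows by $16\%$ at $500$~GeV and by $28\%$ at $625$~GeV. The effect of
a purely imaginary $\lp$ grows by $34\%$ and $57\%$, respectively.

\item For real $\lp$ the asymmetry at $\hat s=0$ changes sign when $C_{10}$
does, at $\lp\simeq|\lambda_0|/k_{10}$. At $500$~GeV this point moves from
$8.0\times10^{-3}$ to $6.9\times10^{-3}$. The zero of the asymmetry is much
more stable. At the same mass and $|\lp|=10^{-3}$, the two-loop term changes
$C_9$ by only $0.006$.

\item Any region of the complex $\lp$ plane that is determined by $C_{10}$
shrinks towards the origin, by $14\%$ at $500$~GeV and by $20\%$ at $625$~GeV.
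As an example, Ref.~\cite{Huber24} quotes
${\cal B}(B_s\to\mu^+\mu^-)=(3.45\pm0.29)\times10^{-9}$ and the SM value
$(3.66\pm0.14)\times10^{-9}$. For real $r$, on the branch containing the SM,
this gives $-0.123<k_{10}r<0.057$ at two standard deviations. At $625$~GeV the
allowed range of $10^4\lp$ narrows from $(-2.9,\,6.2)$ to $(-2.3,\,4.9)$.

\item The two-loop term equals the leading one-loop term at
$m_{t'}\simeq1.2$~TeV. This is below the direct limit of Ref.~\cite{ATLAS}.
Tree-level unitarity already signals strong coupling in this region
\cite{CFH}, and Eq.~(\ref{main}) shows the breakdown in the flavour amplitude
itself. At the masses still allowed, neither the one-loop nor the two-loop
formula gives a controlled bound on $\lp$.
\end{itemize}

We have calculated the leading two-loop term at large $m_{t'}$, and not the
full two-loop electroweak amplitude. Terms suppressed relative to it by
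$M_W^2/m_{t'}^2$ or $m_t^2/m_{t'}^2$, possibly times logarithms, are omitted.
They include the two-loop corrections to $C_7$, $C_8$ and the photon penguin,
and they need not be negligible at $500$~GeV. Higher powers of the mixing
angles are also omitted, as is any new particle beyond the fourth family.

In conclusion, the leading $t'$ contribution to \bsll\ is now known to
next-to-leading order in the Yukawa couplings, for an arbitrary spectrum of the
new family and an arbitrary CKM phase. The derivation does not depend on the
flavour of the external down quarks. The same factor $1+\kappa a$ therefore
multiplies the leading $t'$ term in $B_{s,d}\to\mu^+\mu^-$,
$B\to X_s\nu\bar\nu$, $K\to\pi\nu\bar\nu$ and $Z\to b\bar b$.

\end{document}
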